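\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ph}{{\bm\phi}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dvol}{\operatorname{dvol}}

\title[Multiplicity and limits of Einstein-Bogomol'nyi metrics]{Exact multiplicity and uniform limits of Einstein-Bogomol'nyi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how Einstein-Bogomol'nyi metrics on $\PP$ degenerate along arbitrary sequences, with the Higgs field allowed to vary. As the volume tends to infinity, the rescaled metrics approach the Euclidean cone metrics of their Higgs fields uniformly over the whole moduli space. Every nonflat bubble is a complete multi-string solution on $\CC$, and we prove that such a solution is determined up to isometry by its Higgs field. As the volume tends to the admissible lower bound, the rescaled Higgs field converges to a zero of the Kempf-Ness moment map. Between the two limits, the temper of a stable Higgs field has exactly one critical point as a function of the volume. Hence the self-dual Einstein-Maxwell-Higgs equation on the sphere has exactly two, one or no solutions according to the value of its parameter. These results prove conjectures of C.-J. Yao.
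\end{abstract}

\maketitle

\section{Introduction}

Parallel cosmic strings are modeled by static solutions of the Einstein-Maxwell-Higgs equations that are invariant under translation along a line. At critical coupling the field equations reduce to a self-dual system on the transverse surface, the Einstein-Bogomol'nyi equations \cite{CG,Linet,Yang}. This system is also a moment map equation \cite{AGGP}, which ties it to K\"ahler geometry and Geometric Invariant Theory.

Let $L$ be a holomorphic line bundle on a Riemann surface and $\ph\neq0$ a holomorphic section. A K\"ahler form $\omega$ and a Hermitian metric $h$ on $L$ form an \emph{Einstein-Bogomol'nyi metric}, or EB metric, if
\begin{equation}\label{eq:EB}
iF_h+\tfrac12(|\ph|_h^2-\tau)\omega=0,\qquad
S_\omega+\alpha(\Delta_\omega+\tau)(|\ph|_h^2-\tau)=0 .
\end{equation}
Here $\alpha,\tau>0$, $S_\omega$ is the Gauss curvature and $\Delta_\omega$ is the nonnegative Laplacian. A compact surface carrying a solution is $\PP$, and $\alpha\tau N=1$ for $N=\deg L$. Replacing $(\omega,h,\alpha)$ by $(\tau\omega,h/\tau,\alpha\tau)$, we assume throughout that $\tau=1$, and we put
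\[
a=2\alpha=\frac2N,\qquad \Phi=|\ph|_h^2 .
\]
The volume $V$ of a solution then exceeds $\underline V=4\pi N$. Let $g_0$ be the Fubini-Study metric of area $2\pi$, with K\"ahler form $\omega_0$, and let $h_0$ be the Fubini-Study metric on $L$. Write $h=h_0e^v$, and let $\Delta_{g_0}=\operatorname{div}\nabla$. Then \eqref{eq:EB} says that, for some constant $\lambda>0$,
\begin{equation}\label{eq:scalar}
\Delta_{g_0}v=2N-\frac1\lambda(1-\Phi)e^{a(v-\Phi)},\qquad \omega=\frac1\lambda e^{a(v-\Phi)}\omega_0 .
\end{equation}
Following \cite{Yao}, we call $\lambda$ the \emph{temper}. If $[\ph=0]=\sum n_jp_j$, then $\ph$ is \emph{stable} when all $n_j<N/2$, and \emph{strictly polystable} when it has two zeros of order $N/2$. It is \emph{polystable} in either case.

Y. Yang solved \eqref{eq:scalar} for stable $\ph$ and small $\lambda$ \cite{Yang}, and found rotationally symmetric solutions for strictly polystable $\ph$ \cite{Yang97}. For stable $\ph$, Han and Sohn \cite{HS} obtained at least two solutions for each $\lambda$ below a threshold, one of them maximal. Garcia-Fernandez, Pingali and Yao \cite{FPY} proved existence for every polystable $\ph$ and every $V>\underline V$. \'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'ia-Prada, Pingali and Yao \cite{AGGPY} proved that polystability is necessary, and that for stable $\ph$ the volume determines the solution. Their approach to uniqueness has since been taken up for the K\"ahler-Yang-Mills equations in \cite{PY}.

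The closest earlier work is that of Yao \cite{Yao}, who studied both ends of the interval $(\underline V,+\infty)$ for a fixed Higgs field. He showed that as $V\to\underline V$ the metric becomes round in $C^{1,\beta}$ modulo automorphisms, while $\Phi\to0$. For stable $\ph$ he showed that along the maximal solutions $\lambda\omega$ converges in the Gromov-Hausdorff sense to the Euclidean cone metric
\[
\widehat g_\ph=e^{-a}|\ph|_{h_0}^{-2a}g_0 ,
\]
whose area we denote by $V_\ph$. By the uniqueness theorem of \cite{AGGPY}, this covers all solutions of large volume with that fixed $\ph$. He also analyzed the symmetric solutions. He left as conjectures the identification of the bubbles, the behavior under varying Higgs fields, and the shape of the function $\lambda(V)$. In this article we sharpen both limit theorems and prove these conjectures.

In the large volume limit we make no assumption on the Higgs fields. The zeros split into clusters, and each cluster converges to a complete solution on $\CC$ with at most $N/2$ strings. These bubbles account for all the flux and curvature (Theorem \ref{thm:bubbling}). Scaled to unit diameter, EB metrics approach the metrics $\widehat g_\ph$ \emph{uniformly in $\ph$}, the strictly polystable orbit being represented by an interval. Over compact sets of stable Higgs fields the error is $O(V^{-1/2})$ (Theorem \ref{thm:GH}). For a fixed stable $\ph$, we find the temper up to an exponentially small error (Theorem \ref{thm:expansion}):
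\[
V=\frac{V_\ph}{\lambda}-\sum_j\frac{4\pi n_j^2}{N-2n_j}+O\big(e^{-c\sqrt V}\big).
\]

To identify the bubbles we prove that topological multi-string solutions on $\CC$ are unique, for every configuration of strings (Theorem \ref{thm:planar}). Their existence was studied in \cite{Yang,Yangbook,HS17}. In particular, for a fixed stable $\ph$ the bubble at each zero is the solution of Chen, Hastings, McLeod and Yang \cite{CHMY}, as conjectured in \cite[Section 5.2]{Yao}. Theorem \ref{thm:bubbling} and Corollary \ref{cor:moduli} give the two parts of \cite[Conjecture 6.1]{Yao}.

In the dissolving limit we obtain smooth convergence and show that $\Phi/(V-\underline V)$ converges to the square norm of a \emph{balanced} section. For a fixed stable $\ph$ this singles out the limiting round metric, so that the metrics converge without being moved by automorphisms. It also gives the leading term of $\lambda$ (Theorem \ref{thm:dissolving}).

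The two regimes are joined by Theorem \ref{thm:temper}. For stable $\ph$, the temper increases strictly up to a nondegenerate maximum $\lambda_c$ and then decreases strictly, as conjectured in \cite[Remark 2.9]{Yao}. Thus \eqref{eq:scalar} has \emph{exactly} two solutions for $\lambda<\lambda_c$. As $\lambda\to0$, one of them has the large volume limit and the other dissolves.

The conformal metric $e^{a\Phi}\omega$ and its use for compactness come from \cite{FPY}, and the injectivity radius bound from \cite{Yao}. Our other tools are two Bochner identities. The first is of Brascamp-Lieb type \cite{BL}. On $\PP$ it recovers the nondegeneracy used in \cite[Lemma 3.1]{FPY}, and we need it also on $\CC$. The second is modeled on Schumacher's formula for families of K\"ahler-Einstein metrics \cite{Sch}. It fixes the direction in which the solution curve turns. Deducing exact multiplicity from that direction is a classical strategy \cite{CR,KLO}.

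\section{Volume and Temper}

Let $g$ be the Riemannian metric of $\omega$, with Gauss curvature $K_g$ and complex structure $J$. We write $\Delta=\Delta_g=-\Delta_\omega$, and $\Delta_e$ for the Euclidean Laplacian in a chart. Integrals are taken against $\dvol_g$ unless another measure is shown. We rely on the following result.

\begin{theorem}[{\cite[Theorem 1.1]{FPY}, \cite[Theorems 1.1 and 1.3]{AGGPY}}]\label{thm:known}
Let $V>\underline V$. An EB metric on $\PP$ with Higgs field $\ph$ and volume $V$ exists if and only if $\ph$ is polystable. It is unique if $\ph$ is stable.
\end{theorem}

Put $u=\log\Phi$, let $Z$ be the zero set of $\ph$, and let $\rho=d_g(\cdot,Z)$. The equations give
\begin{equation}\label{eq:basic}
\Delta u=\Phi-1+4\pi\sum n_j\delta_{p_j},\qquad
K_g=\frac a2(\Delta\Phi+1-\Phi)=\frac a2\big(\Phi|\nabla u|^2+(1-\Phi)^2\big).
\end{equation}
The maximum principle gives $\Phi<1$, so $K_g>0$. Integration gives $\int(1-\Phi)=4\pi N$, that is, $\int\Phi=V-\underline V$. Define
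\[
w(t)=e^{a(1+t-e^t)},\qquad f(t)=(1-e^t)w(t)=w'(t)/a .
\]
On $(-\infty,0]$ the function $w$ increases from $0$ to $1$, and $1-w(t)\le at^2/2$. With the flat metric $g^\flat=\lambda^{-1}\widehat g_\ph$, equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:flat}
g=w(u)\,g^\flat,\qquad \Delta_{g^\flat}u=-f(u)\quad\text{off }Z .
\end{equation}
The group $SL(2,\CC)$ acts on solutions by pull-back. It preserves the temper, because $e^{av}\omega_0$ is the area form corresponding to the metric $h^a$ on $\mathcal O(2)=T\PP$.

\begin{definition}
Let $P$ be a polynomial of degree $n\ge1$ with $an\le1$, and set $g^\flat=e^{-a}|P|^{-2a}|dz|^2$. A \emph{planar solution} for $P$ is a solution $u$ of $\Delta_{g^\flat}u=-f(u)$ off the zero set $Z$ of $P$, such that $u-\log|P|^2$ is smooth on $\CC$ and $u\to0$ at infinity. We call $P$ \emph{exceptional} if $an=1$ and $Z$ is a single point.
\end{definition}

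These are the topological multi-string solutions of \cite{Yang}. The metric $g=w(u)g^\flat$ is smooth and complete, and together with $h=e^u/|P|^2$ it solves \eqref{eq:EB}. Again \eqref{eq:basic} holds and $\Phi=e^u<1$. The end of $g^\flat$ is a cone of angle $2\pi(1-an)$ if $an<1$, and a cylinder if $an=1$.

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Let $(g_i,h_i,\ph_i)$ be EB metrics on $\PP$ with volumes $V_i$, and let $x_i\in\PP$. After passing to a subsequence, $(\PP,g_i,\Phi_i,x_i)$ converges in the smooth pointed Cheeger-Gromov sense to a complete surface $(X,g,\Phi,x)$, and one of the following holds.
\begin{enumerate}[(i)]
\item The $V_i$ are bounded. After pull-back by elements of $SL(2,\CC)$ and a constant rescaling of $(h_i,\ph_i)$, the triples converge smoothly on $\PP$. The limit is an EB metric, or else $\Phi\equiv0$ and $g=2Ng_0$.
\item $V_i\to+\infty$, $\Phi\equiv1$, and $X$ is a flat plane or a flat cylinder.
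\item $V_i\to+\infty$, and the limit is a planar solution for a polynomial of degree at most $N/2$.
\end{enumerate}
If $\Phi\not\equiv0$, the zeros converge with multiplicities on compact sets.
\end{proposition}

\begin{proof}
For any EB metric let $k=e^{a\Phi}g$. By \eqref{eq:basic},
\begin{equation}\label{eq:Kk}
K_k=\tfrac a2(1-\Phi)e^{-a\Phi}\in(0,1/N].
\end{equation}
Klingenberg's theorem \cite{Kl} gives $\operatorname{inj}(k)\ge\pi\sqrt N$. On a $k$-ball $B$ of small radius depending only on $N$, solve $\Delta_k\varrho=K_k$ with $\varrho|_{\partial B}=0$. Comparison with the squared distance from the center bounds $\varrho$. The metric $e^{2\varrho}k$ is flat. Its exponential map is injective on a disc of definite radius, since the developing map of $B$ inverts it. So every point is the center of a holomorphic chart on the unit disc in which $k=e^{2\psi}|dz|^2$ and $|\psi|\le C(N)$.

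In any holomorphic chart, \eqref{eq:basic} and \eqref{eq:Kk} give $\Delta_e(u-N\psi)=4\pi\sum n_j\delta_{p_j}$. On a disc there is therefore a holomorphic function $F$ with
\begin{equation}\label{eq:local}
\Phi=|F|^2e^{N\psi},\qquad \Delta_e\psi=-\tfrac a2(1-\Phi)e^{2\psi-a\Phi},\qquad g^\flat=e^{-a}|F|^{-2a}|dz|^2 .
\end{equation}
In the charts just constructed $F$ is bounded, because $\Phi<1$. Cauchy's estimates and elliptic bootstrapping then bound all derivatives of $F$, $\psi$ and $\Phi$ on smaller discs. Hence a subsequence converges smoothly in the Cheeger-Gromov sense, together with the charts and the functions $F$. The first two equations of \eqref{eq:local} hold in the limit, and Hurwitz's theorem gives the convergence of the zeros. Moreover, balls of radius $r\le1$ have area at least $cr^2$.

If the $V_i$ are bounded, so are the diameters, and $X$ is a sphere. The uniformizing map depends continuously on the metric, so the convergence can be realized by automorphisms of $\PP$ (cf. \cite[Lemma 4.14]{FPY}). Rescale $(h_i,\ph_i)$, keeping $\Phi_i$ fixed, so that $\lambda_i=1$. Then $k_i=e^{av_i}g_0$, so $v_i$ converges. The sections $\ph_i$ are bounded, so a subsequence converges. If its limit is zero, then $K_g=1/N$, and we may arrange $g=2Ng_0$. This is (i).

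If $V_i\to+\infty$, then $X$ is noncompact by Bishop's inequality. We have $\int_X(1-\Phi)\le4\pi N$, and $\Phi$ is uniformly Lipschitz. With the lower bound on the area of balls, this forces $\Phi\to1$ at infinity. If $\Phi$ has no zeros, then $u\le0$ is superharmonic and tends to $0$. So $u\equiv0$ and $K_g=0$, which is (ii).

Otherwise $\Phi<1$ and $K_g>0$. By the theorems of Cohn-Vossen and Huber \cite{Hu}, $X$ is biholomorphic to $\CC$. There \eqref{eq:local} holds with an entire function $F=Pe^H$, where $P$ is a polynomial of degree $n\ge1$, and $g=w(u)e^{-a}|F|^{-2a}|dz|^2$. Near infinity $g\le C|e^{-aH}dz|^2$, so the flat metric $|e^{-aH}dz|^2$ is complete. Its developing map $\int e^{-aH}dz$ is then a covering of $\CC$, hence affine, and $H$ is constant. Completeness of $g$ now gives $an\le1$. This is (iii).
\end{proof}

\begin{lemma}\label{lem:decay}
Let $0<\kappa<1$. There are constants $R$ and $C_m$, depending only on $N,\kappa,m$, such that every EB metric on $\PP$ satisfies
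\[
|\nabla^mu|\le C_me^{-\kappa\rho}\quad\text{on }\{\rho\ge R\},\qquad m\ge0 .
\]
The same holds for a planar solution, with constants depending on the solution.
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\kappa,1)$, and $\delta>0$ such that $1-e^{-y}\ge\kappa'^2y$ on $[0,\delta]$. There is $R_0$ with $y:=-u\le\delta$ on $\{\rho\ge R_0\}$. For a planar solution this is clear. On $\PP$ it holds uniformly, since a sequence with $\rho_i(x_i)\to+\infty$ can only have limits of type (ii).

Let $r=\rho(x)-R_0>0$. Then $\Delta y\ge\kappa'^2y$ on $B(x,r)$. Let $I_0$ be the modified Bessel function. Since $K_g\ge0$, Laplacian comparison shows that $b=I_0(\kappa'd(x,\cdot))$ satisfies $\Delta b\le\kappa'^2b$ weakly. The maximum principle gives $y(x)\le\delta/I_0(\kappa'r)\le Ce^{-\kappa\rho(x)}$. The derivative bounds follow from interior estimates, in the charts above or on the flat end of $g^\flat$.
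\end{proof}

\subsection{The linearized equation}

At fixed temper, the linearization of the equation is $-\mathcal L$, where
\[
\mathcal L=-\Delta+\Phi-a(1-\Phi)^2,\qquad Q(\xi)=\int|\nabla\xi|^2+\big(\Phi-a(1-\Phi)^2\big)\xi^2 .
\]

\begin{lemma}\label{lem:Q}
Consider an EB metric on $\PP$ of volume $V$, or a planar solution, in which case we set $1/V=0$. For all $\xi\in H^1(g)$,
\begin{equation}\label{eq:Q}
Q(\xi)+\frac aV\Big(\int(1-\Phi)\xi\Big)^2\ge0 .
\end{equation}
If equality holds for some $\xi\neq0$, then $u$ is invariant under a nonzero Killing field that vanishes on $Z$. In that case $\ph$ is not stable, or, on the plane, $P$ is exceptional and $u$ is radial about its zero.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty$ and $Y=\nabla\eta$, and write $\nabla_\circ^2$ for the trace-free Hessian. Bochner's formula gives $\int(\Delta\eta)^2=2\int\big(|\nabla^2_\circ\eta|^2+K_g|Y|^2\big)$. By \eqref{eq:basic},
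\begin{multline*}
|\nabla\xi+a(1-\Phi)Y|^2+\Phi(\xi-aYu)^2+a^2\Phi\big((JY)u\big)^2\\
=|\nabla\xi|^2+\Phi\xi^2+2a\big\langle\nabla\big((1-\Phi)\xi\big),Y\big\rangle+2aK_g|Y|^2 .
\end{multline*}
Adding $2a|\nabla_\circ^2\eta|^2$ and integrating by parts, we obtain
\begin{multline}\label{eq:squares}
\int|\nabla\xi+a(1-\Phi)Y|^2+\Phi(\xi-aYu)^2+a^2\Phi\big((JY)u\big)^2+2a|\nabla^2_\circ\eta|^2\\
=Q(\xi)+a\int\big((1-\Phi)\xi-\Delta\eta\big)^2 .
\end{multline}
On $\PP$, choose $\eta_i$ with $\Delta\eta_i\to(1-\Phi)\xi-V^{-1}\int(1-\Phi)\xi$ in $L^2$. On the plane, $g$ is complete with infinite area, so it has no nonzero $L^2$ harmonic function \cite{Yau}. Hence $\Delta(C_c^\infty)$ is dense in $L^2$, and we choose $\eta_i$ with $\Delta\eta_i\to(1-\Phi)\xi$. In both cases the right side of \eqref{eq:squares} tends to the left side of \eqref{eq:Q}, which proves the inequality.

Suppose that equality holds and $\xi\ne0$. As a minimizer $\xi$ is smooth, and on the plane $\mathcal L\xi=0$. Each term on the left of \eqref{eq:squares} tends to zero. So $\nabla\eta_i$ converges in $L^2_{loc}$ to the smooth field $Y=-\nabla\xi/(a(1-\Phi))$. This field is curl-free and conformal, and
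\[
\xi=aYu,\qquad (JY)u=0\qquad\text{off }Z .
\]
Thus $JY$ is a nonzero Killing field preserving $u$. Since $a|Y||\nabla u|=|\xi|$ and $|\nabla u|\to\infty$ at $Z$, it vanishes on $Z$. A nonzero holomorphic field on $\PP$ has at most two zeros, while a stable $\ph$ has at least three.

On the plane, $JY$ generates biholomorphic isometries with a fixed point, hence rotations. After a translation, $P=cz^n$, $u$ is radial, and $\xi$ is a nonzero multiple of $ru_r$. Applying $r\partial_r$ to $\Delta_eu=-e^{-a}|c|^{-2a}r^{-2an}f(u)$ gives $\mathcal L(ru_r)=2(1-an)(1-\Phi)$. Therefore $an=1$.
\end{proof}

\subsection{The temper as a function of the volume}

\begin{theorem}\label{thm:temper}
Let $\ph$ be stable. The temper is a smooth function of $V\in(\underline V,+\infty)$ and tends to $0$ at both ends. It has exactly one critical point $V_c$, and $\lambda''(V_c)<0$.

Consequently, with $\lambda_c=\lambda(V_c)$, equation \eqref{eq:scalar} has exactly two solutions if $\lambda<\lambda_c$, exactly one if $\lambda=\lambda_c$, and none if $\lambda>\lambda_c$. The maximal solutions are those with $V\ge V_c$.
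\end{theorem}

\begin{proof}
Put $s=\log\lambda$. Regard \eqref{eq:scalar} together with $\int\omega=V$ as a system for $(v,s)$ in a H\"older space. Its linearization has index zero. A variation $(\xi,\dot s,\dot V)$ solves the linearized system when
\begin{equation}\label{eq:lin}
\mathcal L\xi=-\dot s(1-\Phi),\qquad a\int(1-\Phi)\xi=\dot V+\dot sV .
\end{equation}
If $\dot V=0$, then testing against $\xi$ gives equality in \eqref{eq:Q}, so $\xi=0$ and $\dot s=0$. By the implicit function theorem and Theorem \ref{thm:known}, the solutions form one smooth curve parametrized by $V$. From now on a dot denotes $d/dV$, and $\xi=\dot u=\dot v$.

We have $\lambda V=\int w(u)\dvol_{\widehat g_\ph}\le w(\max u)V_\ph$. So $\lambda\to0$ as $V\to+\infty$. As $V\to\underline V$ we have $\int\Phi\to0$, hence $\max\Phi\to0$ by Proposition \ref{prop:compact}, and again $\lambda\to0$.

It remains to show that $\ddot s<0$ wherever $\dot s=0$. At such a point $\mathcal L\xi=0$ and $\int(1-\Phi)\xi>0$. By Lemma \ref{lem:Q}, $Q$ is positive definite on a hyperplane, so it cannot be nonpositive on a two dimensional space. Hence $0$ is the first eigenvalue of $\mathcal L$, and $\xi>0$.

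For the rest of the proof, gradients, norms and Hessians refer to the smooth metric
\[
\gamma=(1-\Phi)g=e^{G(u)-s}\widehat g_\ph,\qquad G=\log f .
\]
The derivatives of $G$, evaluated at $u$, are
\[
G'=a(1-\Phi)-\frac{\Phi}{1-\Phi},\qquad G''=-\Phi\Big(a+\frac1{(1-\Phi)^2}\Big).
\]
Off $Z$ we have $\Delta_\gamma u=-1$, and so
\[
2K_\gamma=-\Delta_\gamma G(u)=G'-G''|\nabla u|^2 .
\]
Differentiating $\Delta_{\widehat g_\ph}u=-e^{G(u)-s}$ once and twice in $V$ gives
\[
(\Delta_\gamma+G')\xi=\dot s,\qquad (\Delta_\gamma+G')\ddot u=\ddot s-G''\xi^2-(\Delta_\gamma\xi)^2 .
\]
The first equation implies $\nabla\Delta_\gamma\xi=-G'\nabla\xi-G''\xi\nabla u$. Insert this and the formula for $K_\gamma$ into Bochner's formula:
\[
(\Delta_\gamma+G')|\nabla\xi|^2=2|\nabla^2_\circ\xi|^2+(\Delta_\gamma\xi)^2-G''\big(2\xi\langle\nabla u,\nabla\xi\rangle+|\nabla u|^2|\nabla\xi|^2\big).
\]
Adding the equation for $\ddot u$, we find
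\begin{equation}\label{eq:fold}
\begin{gathered}
(\Delta_\gamma+G')\big(\ddot u+|\nabla\xi|^2\big)=\ddot s+\mathcal R,\\
\mathcal R=2|\nabla^2_\circ\xi|^2-G''\Big[\big(\xi+\langle\nabla u,\nabla\xi\rangle\big)^2+\langle\nabla u,J\nabla\xi\rangle^2\Big]\ge0 .
\end{gathered}
\end{equation}
The left side is smooth on $\PP$, so $\mathcal R$ extends smoothly across $Z$.

Where $\dot s=0$, the positive function $\xi$ lies in the kernel of $\Delta_\gamma+G'$. Pairing \eqref{eq:fold} with it gives
\[
\ddot s\int\xi\dvol_\gamma=-\int\xi\mathcal R\dvol_\gamma .
\]
Suppose $\mathcal R\equiv0$. Then $\nabla\xi$ is a holomorphic field, and $|\nabla u||\nabla\xi|=\xi$ off $Z$. So $\nabla\xi$ vanishes on $Z$, which has at least three points. Hence $\nabla\xi=0$ and $\xi=0$, a contradiction. Therefore $\ddot s<0$.

Every critical point of $s$ is thus a strict local maximum, so there is at most one. There is one because $s\to-\infty$ at both ends. The count of solutions follows. Finally, $w$ is increasing, so of two solutions with the same temper the maximal one has the larger volume.
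\end{proof}

\section{Dissolving limit}

Let $\|\ph\|^2=\int|\ph|^2_{h_0}\omega_0$, and let $x_1,x_2,x_3$ be the coordinate functions of the round sphere. Call $\ph\ne0$ \emph{balanced} if
\[
\int_{\PP}|\ph|^2_{h_0}\,x_j\,\omega_0=0,\qquad j=1,2,3 .
\]
Moving $(h_0,\omega_0)$ along the flow of $\nabla x_j$ changes both $\log h_0$ and $\log\omega_0$ by multiples of $x_j$ of the same sign, to first order. So the balanced sections are the critical points of $\|\cdot\|^2$ on $SL(2,\CC)$-orbits, that is, the zeros of the moment map. By Kempf-Ness \cite{KN}, they are polystable and attain
\[
m(\ph)=\inf_{\sigma\in SL(2,\CC)}\|\sigma^*\ph\|^2 .
\]
For stable $\ph$ the infimum is attained at exactly one point of $SL(2,\CC)/SU(2)$.

\begin{theorem}\label{thm:dissolving}
\begin{enumerate}
\item Let $(g_i,h_i,\ph_i)$ be any EB metrics with $V_i\to\underline V$. After passing to a subsequence, there are $\sigma_i\in SL(2,\CC)$ and a balanced section $\ph_\infty$ of norm one such that
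\[
\sigma_i^*g_i\to2Ng_0,\qquad \frac{\sigma_i^*\Phi_i}{V_i-\underline V}\to\frac{|\ph_\infty|^2_{h_0}}{2N}\qquad\text{in }C^\infty(\PP).
\]
\item Let $\ph$ be a fixed stable section, and choose $\sigma$ with $\sigma^*\ph$ balanced. Then these limits hold for the whole family as $V\to\underline V$, with $\sigma_i=\sigma$ and $\ph_\infty=\sigma^*\ph/\|\sigma^*\ph\|$. Moreover,
\[
\lambda(V)=\frac1{2N}\left(\frac{V-\underline V}{2N\,m(\ph)}\right)^{2/N}\big(1+o(1)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\varepsilon_i=V_i-\underline V=\int\Phi_i$. By Proposition \ref{prop:compact}, after pulling back by suitable $\sigma_i$ we have $g_i\to2Ng_0$ and $\Phi_i\to0$ smoothly. We keep the same names for the pulled-back objects. Since $k_i=\lambda_i^{-1}e^{av_i}g_0\to2Ng_0$,
\[
\Phi_i=(2N\lambda_i)^{N/2}|\ph_i|^2_{h_0}\big(1+o(1)\big),
\]
where $o(1)$ tends to zero in $C^\infty$. Integration gives
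\begin{equation}\label{eq:eps}
\varepsilon_i=2N(2N\lambda_i)^{N/2}\|\ph_i\|^2\big(1+o(1)\big).
\end{equation}
Along a subsequence $\ph_i/\|\ph_i\|\to\ph_\infty$, and then $\Phi_i/\varepsilon_i$ has the stated limit.

The Kazdan-Warner identity \cite{KW} states that $\int Y(K_k)\dvol_k=0$ for every conformal field $Y$ and every conformal metric $k$ on $\PP$. By \eqref{eq:Kk}, it reads
\[
\int\big(1+a(1-\Phi_i)\big)e^{-a\Phi_i}\,Y(\Phi_i)\dvol_{k_i}=0 .
\]
Divide by $\varepsilon_i$ and pass to the limit, with $Y$ the $g_0$-gradient of $x_j$. Integrating by parts shows that $\ph_\infty$ is balanced.

(2) Apply (1) to any sequence $V_i\to\underline V$. The points $[\sigma_i^*\ph]$ converge to the semistable point $[\ph_\infty]$. A stable orbit is closed in the semistable locus, and the action on the stable locus is proper. So a subsequence of $\sigma_i$ converges to some $\sigma_\infty$ with $\sigma_\infty^*\ph$ balanced. Thus $\sigma_\infty\in\sigma SU(2)$, and the limits hold with $\sigma$ in place of $\sigma_i$. They do not depend on the subsequence, so the whole family converges. Since $\|\sigma_i^*\ph\|^2\to m(\ph)$, the formula for $\lambda$ follows from \eqref{eq:eps}.
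\end{proof}

\section{Large volume limit}

\subsection{Bubbling}

\begin{theorem}\label{thm:bubbling}
Let $(g_i,h_i,\ph_i)$ be any EB metrics on $\PP$ with $V_i\to+\infty$. After passing to a subsequence, the zeros of $\ph_i$ split into clusters $Z_i^1,\dots,Z_i^q$ of bounded diameter whose mutual distances tend to infinity. The total multiplicity $N_\ell$ of $Z_i^\ell$ is independent of $i$, and the following hold.
\begin{enumerate}
\item Based at $Z_i^\ell$, the sequence converges smoothly to a planar solution for a polynomial $P_\ell$ of degree $N_\ell$. In particular $N_\ell\le N/2$.
\item This solution has flux $2\pi N_\ell$ and total curvature $4\pi N_\ell/N$. These add up to the flux $2\pi N$ and the total curvature $4\pi$ of $\PP$.
\item Every limit based at points with $\rho_i(x_i)\to+\infty$ is a flat plane or cylinder with $\Phi\equiv1$.
\end{enumerate}
Thus every nonflat pointed limit is a topological multi-string solution.
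\end{theorem}

\begin{proof}
List the $N$ zeros with multiplicity, and pass to a subsequence along which their mutual distances converge in $[0,+\infty]$. Two zeros belong to the same cluster if the limit is finite. Parts (1) and (3) now follow from Proposition \ref{prop:compact}, including the convergence of the zeros. For (2), integrate \eqref{eq:basic} over large discs. The boundary terms vanish in the limit by Lemma \ref{lem:decay}. We get $\int(1-\Phi)=4\pi N_\ell$ and $\int K_g=2\pi aN_\ell$.
\end{proof}

We call these planar solutions the \emph{bubbles} of the sequence. Theorem \ref{thm:planar} will show that $P_\ell$ determines its bubble up to isometry.

\subsection{Uniform Gromov-Hausdorff convergence}

\begin{lemma}\label{lem:holder}
Let $F_i\to F$ be holomorphic functions on a disc, and suppose that every zero of $F$ has order less than $1/a$. Then each point has a neighborhood whose diameter and area for $|F_i|^{-2a}|dz|^2$ are bounded for large $i$.
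\end{lemma}

\begin{proof}
On a small disc about the point, $|F_i|\ge c\prod_{j=1}^m|z-z_{i,j}|$ with $am<1$. By the arithmetic-geometric mean inequality, $|F_i|^{-a}\le C\big(1+\sum_j|z-z_{i,j}|^{-am}\big)$. This is uniformly integrable along segments, and its square is uniformly integrable over the disc.
\end{proof}

\begin{proposition}\label{prop:compare}
Consider a subsequence as in Theorem \ref{thm:bubbling}.
\begin{enumerate}[(a)]
\item If no $P_\ell$ is exceptional, then for large $i$ the section $\ph_i$ is stable and
\[
0\le d_{g_i^\flat}-d_{g_i}\le C\ \text{ on }\PP\times\PP,\qquad 0\le\Area(g_i^\flat)-V_i\le C .
\]
\item If some $N_\ell=N/2$, then $\Area/\operatorname{diam}^2\to0$ for $g_i$, and the spaces $(\PP,g_i)$ scaled to unit diameter converge to $[0,1]$. The same is true of $g_i^\flat$, along the indices for which $\ph_i$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
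(a) All zeros of the $P_\ell$ have order less than $N/2=1/a$. By Hurwitz's theorem, $\ph_i$ is stable for large $i$. The lower bounds hold because $g_i\le g_i^\flat$.

By \eqref{eq:local}, Lemma \ref{lem:holder} and a finite covering, the closed $g_i$-balls of radius $1$ about the zeros have bounded $g_i^\flat$-diameter and $g_i^\flat$-area. For fixed $R$, convergence to the bubbles bounds $u_i$ from below on $\{1\le\rho_i\le R\}$. Together with Lemma \ref{lem:decay} for $\kappa=1/2$, this gives
\begin{equation}\label{eq:w}
0\le w(u_i)^{-1}-1\le Ce^{-\rho_i}\qquad\text{on }\{\rho_i\ge1\}.
\end{equation}
Bishop's inequality gives $\int e^{-\rho_i}\le2\pi N$, and the area bound follows.

Let $c(t)$ be a unit speed minimizing $g_i$-geodesic. When $c$ first meets one of the closed unit balls about the zeros, replace it, up to its last point in that ball, by a path of bounded $g_i^\flat$-length. Then continue along $c$ in the same way. There are at most $N$ replacements, and the remaining arcs lie in $\{\rho_i\ge1\}$. For a zero $p$, let $c(t_p)$ be the point of $c$ nearest to $p$. Since $c$ minimizes, $d_{g_i}(c(t),p)\ge|t-t_p|/2$. Hence $\int e^{-\rho_i(c(t))}dt\le4N$. By \eqref{eq:w}, the $g_i^\flat$-length of the remaining arcs exceeds their $g_i$-length by a bounded amount.

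(b) This bubble has a cylindrical end, so $\Area B(x,R)\le C_0R$ for all of its points $x$ and all $R\ge1$. Fix $R$. Choose $x$ so far along the end that $w(u)>1/2$ on $B(x,R+1)$, and let $x_i\to x$. For large $i$ the $g_i$-ball of radius $R$ about $x_i$ has area at most $2C_0R$. The $g_i^\flat$-ball of radius $R$ is contained in it and has $g_i^\flat$-area at most $4C_0R$.

The metrics $g_i$ have nonnegative curvature. So do the $g_i^\flat$ in the sense of Alexandrov, when $\ph_i$ is stable. Their diameters tend to infinity. The Bishop-Gromov inequality gives $\limsup\Area/\operatorname{diam}^2\le4C_0/R$ for both, and $R$ is arbitrary. Any limit of the rescaled spheres is therefore a one dimensional Alexandrov space, that is, an interval or a circle \cite[Chapter 10]{BBI}. A circle is not a limit of simply connected compact length spaces.
\end{proof}

Let $X(g)$ denote $(\PP,d_g)$ scaled to unit diameter. Put $X_\ph=X(\widehat g_\ph)$ if $\ph$ is stable, and $X_\ph=[0,1]$ if $\ph$ is strictly polystable.

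\begin{theorem}\label{thm:GH}
\begin{enumerate}
\item For each $\varepsilon>0$ there is $V_0=V_0(N,\varepsilon)$ such that every EB metric $(g,h,\ph)$ on $\PP$ of volume at least $V_0$ satisfies
\[
d_{GH}\big(X(g),X_\ph\big)<\varepsilon .
\]
\item Let $\mathcal K\subset H^0(L)$ be a compact set of stable sections. There are $V_0$ and $C$ such that, for $\ph\in\mathcal K$ and $V\ge V_0$,
\[
0\le d_{\widehat g_\ph}-d_{\lambda g}\le\frac C{\sqrt V}\ \text{ on }\PP\times\PP,\qquad 0\le V_\ph-\lambda V\le\frac CV .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Otherwise there is a sequence of counterexamples with $V_i\to+\infty$. Pass to a subsequence as in Theorem \ref{thm:bubbling}. If no $P_\ell$ is exceptional, Proposition \ref{prop:compare}(a) bounds the Gromov-Hausdorff distance by $C/\operatorname{diam}(g_i)\to0$. If some $P_\ell$ is exceptional, then $N_\ell=N/2$, and both $X(g_i)$ and $X_{\ph_i}$ converge to $[0,1]$ by part (b). Either way we reach a contradiction.

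(2) Otherwise there is a sequence with $V_i\to+\infty$ and $\ph_i\to\ph\in\mathcal K$ along which the best constant tends to infinity. By Lemma \ref{lem:holder}, the metrics $\widehat g_{\ph_i}$ have bounded diameter and area. Their areas are also bounded below, since $|\ph_i|_{h_0}$ is bounded. So Proposition \ref{prop:compare}(b) rules out bubbles of degree $N/2$, and part (a) applies to a subsequence. Multiply its inequalities by $\sqrt{\lambda_i}$ and $\lambda_i$ respectively. Since $\lambda_iV_i\le V_{\ph_i}\le C$, the best constant stays bounded, a contradiction.
\end{proof}

\subsection{Expansion of the temper}

\begin{theorem}\label{thm:expansion}
Let $\ph$ be stable with $[\ph=0]=\sum n_jp_j$. There is $c>0$ such that, as $V\to+\infty$,
\[
\frac{V_\ph}\lambda-V=\sum_j\frac{4\pi n_j^2}{N-2n_j}+O\big(e^{-c\sqrt V}\big).
\]
\end{theorem}

\begin{proof}
The left side equals $\lambda^{-1}\int(1-w(u))\dvol_{\widehat g_\ph}$. Since $an_j<1$, there are disjoint holomorphic coordinate discs $D_j$ about the $p_j$ in which $\widehat g_\ph=r^{-2an_j}|dz|^2$, where $r=|z|$. By Theorem \ref{thm:GH}(2), $\lambda^{-1}$ is comparable to $V$, and $\rho\ge c\sqrt V$ outside the open discs $D_j$. Write $\mathcal E$ for any term of size $O(e^{-c\sqrt V})$, with $c$ allowed to decrease. By Lemma \ref{lem:decay}, $u$ and $du$ are of this size outside the discs. So that region contributes $\mathcal E$ to the integral.

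On $D_j\setminus\{0\}$ we use Pohozaev's identity
\[
ru_r\,\Delta_eu=\operatorname{div}\big(ru_r\nabla u-\tfrac12|\nabla u|^2\,r\partial_r\big),
\]
with all operations Euclidean. Because $u-2n_j\log r$ is smooth, the right side integrates to $-4\pi n_j^2+\mathcal E$. By \eqref{eq:flat}, the left side equals $(a\lambda)^{-1}r^{-2an_j}\,r\partial_r(1-w(u))$. After integration by parts, its integral is
\[
-\frac{2(1-an_j)}{a\lambda}\int_{D_j}(1-w(u))\dvol_{\widehat g_\ph}+\mathcal E .
\]
Hence $D_j$ contributes $2\pi an_j^2/(1-an_j)+\mathcal E$. Since $a=2/N$, this is $4\pi n_j^2/(N-2n_j)+\mathcal E$.
\end{proof}

\section{Einstein-Bogomol'nyi metrics with symmetry and on the plane}

\subsection{Strictly polystable Higgs fields}

This case is not covered by the uniqueness statement of Theorem \ref{thm:known}. We show that the symmetric solutions of \cite{Yang97} are the only ones (cf. \cite[Remarks 2.8 and 5.2]{Yao}).

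\begin{proposition}\label{prop:polystable}
Let $\ph$ vanish to order $N/2$ at $0$ and at $\infty$. Every EB metric with Higgs field $\ph$ is rotationally symmetric. Those of a given volume form one orbit of $\CC^*$, and the temper is strictly increasing in the volume.
\end{proposition}

\begin{proof}
Write $z=e^{t+i\theta}$. Rotations preserve the equation, the temper and the volume. So the smooth function $\xi=\partial_\theta u$ satisfies \eqref{eq:lin} with $\dot s=\dot V=0$, and equality holds in \eqref{eq:Q}. If $\xi\ne0$, then $u$ is invariant under a nonzero Killing field vanishing at $0$ and $\infty$. Such a field is a multiple of $\partial_\theta$, so $\xi=0$ after all.

Now $g^\flat=A(dt^2+d\theta^2)$, where $A$ is a fixed multiple of $1/\lambda$. The equation is $u_{tt}=-Af(u)$, with $u_t\to\mp N$ as $t\to\pm\infty$. Hence $u_t^2+NAw(u)=N^2$. If $\max u=-b$, then $Aw(-b)=N$, and $b$ determines $u$ up to translation in $t$. Substituting $x=w(u)/w(-b)$ in $V=2\pi A\int w(u)\,dt$ gives
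\[
V=2\pi N\int_0^1\frac{dx}{(1-e^{u})\sqrt{1-x}},\qquad u=w^{-1}\big(x\,w(-b)\big).
\]
This is strictly decreasing in $b$. So is $\lambda$, which is proportional to $w(-b)$.
\end{proof}

\subsection{Uniqueness of multi-string solutions on $\CC$}

The next theorem holds for any $a>0$, since the planar parts of Lemmas \ref{lem:decay} and \ref{lem:Q} do not use the relation $a=2/N$.

\begin{theorem}\label{thm:planar}
If $P$ is not exceptional, it has at most one planar solution. If $P=cz^n$ is exceptional, a planar solution can exist only when $e^{-a}|c|^{-2a}=2n$. It is then radial and unique up to dilation, and so it is the asymptotically cylindrical solution of Linet and Yang \cite{Linet,Yang}.
\end{theorem}

\begin{proof}
Let $P=cz^n$ with $an=1$. The field $\partial_\theta$ has bounded length, so $\xi=\partial_\theta u$ decays exponentially together with its gradient. Also $\mathcal L\xi=0$, so $Q(\xi)=0$. Either $\xi=0$ or the equality case of Lemma \ref{lem:Q} applies, and in both cases $u$ is radial. With $t=\log|z|$ and $A=e^{-a}|c|^{-2a}$, we get $u_t^2+2nAw(u)=4n^2$. Letting $t\to+\infty$ gives $A=2n$. Since $u$ is increasing, $u_t=2n\sqrt{1-w(u)}$, which determines $u$ up to translation in $t$.

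Now let $P$ be non-exceptional, so that $an_j<1$ at every zero. Let $u$ and $\tilde u$ be planar solutions for $P$. By symmetry it suffices to prove $u\ge\tilde u$. We use a sweeping argument in the style of Serrin.

\emph{Step 1: there is a continuous nondecreasing family $u_\mu$, $\mu\in[1,+\infty)$, with $u_1=u$ and $\Delta_{g^\flat}u_\mu=-\mu f(u_\mu)$.}
This is the equation of a planar solution for $\mu^{-1/2a}P$, which is again non-exceptional. Let $g$ and $\Phi$ belong to $u$. For $u_\mu=u+y$ the equation reads
\begin{equation}\label{eq:mu}
\Delta y+\mu(1-\Phi e^y)\,e^{a(y+\Phi-\Phi e^y)}-(1-\Phi)=0 .
\end{equation}
By Lemma \ref{lem:decay}, $g$ has bounded geometry and $1-\Phi\in L^2$. So $H^2(g)$ embeds in the continuous functions vanishing at infinity, and the left side of \eqref{eq:mu} is a smooth map $\mathbf R\times H^2\to L^2$. Its derivative in $y$ at $(1,0)$ is $-\mathcal L$.

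The potential of $\mathcal L$ tends to $1$ at infinity, so $\mathcal L$ is Fredholm of index zero. By Lemma \ref{lem:Q}, $Q$ is positive definite, so $\mathcal L$ is invertible. Testing against negative parts shows that $\mathcal L^{-1}$ preserves nonnegativity. All of this applies at each $u_\mu$, with its own operator $\mathcal L_\mu$. The implicit function theorem therefore continues the family locally, with
\[
\partial_\mu u_\mu=\mu^{-1}\mathcal L_\mu^{-1}(1-e^{u_\mu})\ge0 .
\]

Suppose that the family is defined on $[1,\mu_*)$ with $\mu_*<+\infty$. Then $0\le y\le-u$, so $|\Delta y|\le C\Phi^{-a}$ by \eqref{eq:mu}. Because $an_j<1$, both $\Phi^{-a}$ and $u$ lie in $L^p_{loc}$ for some $p>1$. Thus $y$ is bounded in $W^{2,p}_{loc}$, and hence $0\le y\le\min(C,-u)$. As $\mu\to\mu_*$, the functions $y$ converge in $L^2$ by dominated convergence, and in $H^2$ by \eqref{eq:mu}. The limit gives a planar solution, from which the family continues past $\mu_*$.

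\emph{Step 2: $u_\mu\to0$ locally uniformly off $Z$ as $\mu\to+\infty$.}
We have $u\le u_\mu<0$. Testing the equation against a function supported off $Z$ shows that $f(u_\mu)\to0$ in $L^1_{loc}(\CC\setminus Z)$. So the monotone limit of $u_\mu$ is zero almost everywhere. The $u_\mu$ are superharmonic off $Z$, and the mean value inequality makes the convergence locally uniform.

\emph{Step 3: sweeping.}
The function $y_\mu=u_\mu-\tilde u$ is smooth on $\CC$ and tends to zero at infinity. It solves \eqref{eq:mu} with the data $\tilde g,\tilde\Phi$ of $\tilde u$. Since $f'(0)=-1$, there is $\delta>0$ such that $f$ is strictly decreasing on $[-\delta,0]$. Take a closed disc $D$, with $Z$ in its interior, outside which $u>-\delta$. We make three observations.
\begin{enumerate}[(i)]
\item If $y_\mu\ge0$ on $D$, then $y_\mu\ge0$ on $\CC$. Indeed, at a negative minimum outside $D$ we would have $-\delta<u_\mu<\tilde u<0$, and so $\Delta_{g^\flat}y_\mu=f(\tilde u)-\mu f(u_\mu)<0$.
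\item If $\mu>1$ and $y_\mu\ge0$, then $y_\mu>0$. Indeed, at a zero of $y_\mu$, equation \eqref{eq:mu} gives $\Delta_{\tilde g}y_\mu=(1-\mu)(1-\tilde\Phi)<0$.
\item For large $\mu$, $y_\mu>0$ on $D$. To see this, note that \eqref{eq:mu} gives $\Delta_{\tilde g}y_\mu\le1$. So on a disc $B$ of radius $r$ about a point of $Z$ we have $y_\mu\ge\min_{\partial B}y_\mu-Cr^2$, with $C$ independent of $\mu$. Fix $r$ so small that $-\tilde u>Cr^2$ on each $\partial B$. By Step 2, $y_\mu\to-\tilde u>0$ uniformly on the part of $D$ outside these open discs. The claim follows.
\end{enumerate}
The set of $\mu>1$ with $y_\mu\ge0$ is closed in $(1,+\infty)$. It is open by (i) and (ii), and nonempty by (i) and (iii). So it is all of $(1,+\infty)$, and letting $\mu\to1$ gives $u\ge\tilde u$.
\end{proof}

\begin{corollary}
Let $\ph$ be stable. As $V\to+\infty$, the whole family $(\PP,g,\Phi,p_j)$ converges in the smooth pointed sense to the radial solution of Chen, Hastings, McLeod and Yang \cite{CHMY} with string number $n_j$. Its cone angle at infinity is $2\pi(1-2n_j/N)$.
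\end{corollary}

\begin{proof}
By Theorem \ref{thm:GH}(2), the $g$-distances between distinct zeros tend to infinity. So every bubble at $p_j$ has polynomial $cz^{n_j}$. Since $an_j<1$, a dilation of $z$ makes $|c|=1$. The radial topological solution of \cite{CHMY} is a planar solution for this polynomial, and by Theorem \ref{thm:planar} it is the only one.
\end{proof}

\section{Further discussion about the moduli space}

It remains to consider sequences whose volumes converge in $(\underline V,+\infty)$.

\begin{corollary}\label{cor:moduli}
Let $(\omega_i,h_i,\ph_i)$ be EB metrics with $V_i\to V\in(\underline V,+\infty)$ and $\ph_i\to\ph$, where $\ph$ is polystable. After pull-back by automorphisms and a constant rescaling of $(h_i,\ph_i)$, they converge smoothly to an EB metric with Higgs field $\ph$ and volume $V$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:compact}, every subsequence has a further subsequence that converges after these operations. The limit satisfies $\int\Phi=V-\underline V>0$, so it is an EB metric. Its Higgs field $\ph'$ is polystable by Theorem \ref{thm:known}. By continuity, $[\ph']$ and $[\ph]$ have the same image in $S^N\PP/\!\!/SL(2,\CC)$. Both being polystable, they lie in the same orbit. By Theorem \ref{thm:known} and Proposition \ref{prop:polystable}, the limit is independent of the subsequence, up to the same operations.
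\end{proof}

For each $V>\underline V$, the EB metrics of volume $V$ modulo isomorphism are therefore parametrized continuously and bijectively by the compact space $S^N\PP/\!\!/SL(2,\CC)$. The two limits recover two classical descriptions of this space. By Theorem \ref{thm:dissolving}, the dissolving limit gives the balanced sections modulo $SU(2)$ and scalars, that is, the symplectic quotient. By Theorem \ref{thm:GH}, the large volume limit gives Thurston's space of Euclidean cone spheres \cite{Th}, with its cusp filled in by an interval when $N$ is even. This is a uniform version, at the level of the surfaces, of the adiabatic picture proposed in \cite[Section 6]{Yao}. We have not addressed whether the natural K\"ahler metrics on these moduli spaces, suitably scaled, converge to Thurston's complex hyperbolic metric.

\begin{thebibliography}{99}

\bibitem{AGGP} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali, \emph{Gravitating vortices and the Einstein-Bogomol'nyi equations}, Math. Ann. 379 (2021), 1651--1684.

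\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali, C.-J. Yao, \emph{Gravitating vortices and symplectic reduction by stages}, arXiv:2406.03639.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BBI} D. Burago, Y. Burago, S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{CHMY} X. Chen, S. Hastings, J. B. McLeod, Y. Yang, \emph{A nonlinear elliptic equation arising from gauge field theory and cosmology}, Proc. Roy. Soc. London A 446 (1994), 453--478.

\bibitem{CG} A. Comtet, G. W. Gibbons, \emph{Bogomol'nyi bounds for cosmic strings}, Nucl. Phys. B 299 (1988), 719--733.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation, perturbation of simple eigenvalues, and linearized stability}, Arch. Rational Mech. Anal. 52 (1973), 161--180.

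\bibitem{FPY} M. Garcia-Fernandez, V. P. Pingali, C.-J. Yao, \emph{Gravitating vortices with positive curvature}, Adv. Math. 388 (2021), 107851.

\bibitem{HS17} J. Han, J. Sohn, \emph{Existence of topological multi-string solutions in Abelian gauge field theories}, J. Math. Phys. 58 (2017).

\bibitem{HS} J. Han, J. Sohn, \emph{On the self-dual Einstein-Maxwell-Higgs equation on compact surfaces}, Discrete Contin. Dyn. Syst. 39 (2019), 819--839.

\bibitem{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{KW} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kl} W. Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. 69 (1959), 654--666.

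\bibitem{KLO} P. Korman, Y. Li, T. Ouyang, \emph{Exact multiplicity results for boundary value problems with nonlinearities generalising cubic}, Proc. Roy. Soc. Edinburgh A 126 (1996), 599--616.

\bibitem{Linet} B. Linet, \emph{On the supermassive $U(1)$ gauge cosmic strings}, Class. Quantum Grav. 7 (1990), L75--L79.

\bibitem{PY} V. P. Pingali, C.-J. Yao, \emph{Uniqueness for the K\"ahler-Yang-Mills equations}, arXiv:2608.24532.

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012), 1--56.

\bibitem{Th} W. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.

\bibitem{Yang} Y. Yang, \emph{Prescribing topological defects for the coupled Einstein and Abelian Higgs equations}, Comm. Math. Phys. 170 (1995), 541--582.

\bibitem{Yang97} Y. Yang, \emph{Static cosmic strings on $S^2$ and criticality}, Proc. Roy. Soc. London A 453 (1997), 581--591.

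\bibitem{Yangbook} Y. Yang, \emph{Solitons in Field Theory and Nonlinear Analysis}, Springer, 2001.

\bibitem{Yao} C.-J. Yao, \emph{The dissolving limit and large volume limit of Einstein-Bogomol'nyi metrics}, arXiv:2308.09365.

\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}

\end{document}
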